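\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbf G}
\newcommand{\hmu}{\hat\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{The contact process on random hyperbolic graphs:\\ exact asymptotics and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linker, Mitsche, Schapira and Valesin found the order of magnitude of the survival probability of the contact process on the infinite random hyperbolic graph, as the infection rate $\lambda$ tends to zero. We determine this probability up to a factor $1+O(\lambda^c)$, in terms of the solution of one explicit scalar equation. This gives the exact leading constant for every degree exponent in $(2,3)$, and shows that the exponent $5/2$ forms a regime of its own. The same formula holds for all spatial graphs with a product kernel, whatever the dimension and the connection profile, and for the local limit of the configuration model.
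\end{abstract}

\section{Introduction}

On a random graph with power law degrees, vertices of high degree allow the contact process to survive at arbitrarily small infection rates \cite{BBCS,CD}. The near-critical behavior is then described by the speed at which the survival probability vanishes with the infection rate. This speed is known up to multiplicative constants in several models, among them the configuration model \cite{MVY} and the random hyperbolic graph \cite{LMSV}. It is the same in these two, although the first is locally a tree and the second is full of short cycles. In this paper we compute the constants, and we show that they do not feel the geometry either.

\subsection*{The hyperbolic graph model}

The random hyperbolic graph was introduced in \cite{KPKVB}. Like \cite{LMSV}, we work with its infinite version in the half-plane, which comes from \cite{FM}. Fix $\alpha\in(\frac12,1)$ and $\nu>0$. The vertices of $\G_\infty$ are the points of a Poisson process on $\R\times[0,\infty)$ with intensity $\frac{\nu\alpha}{\pi}e^{-\alpha h}\,\dd x\,\dd h$, and a root $\rho=(0,\mathbf h)$, where $\mathbf h$ is an independent exponential variable of rate $\alpha$. Two vertices $(x,h)$ and $(x',h')$ are adjacent when
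\[
|x-x'|\le e^{(h+h')/2}.
\]
The degree distribution is a power law with exponent $2\alpha+1\in(2,3)$.

\subsection*{The contact process}

The contact process $(\xi_t)_{t\ge0}$ describes an evolving set of infected vertices. Each of them recovers at rate $1$ and infects each neighbor at rate $\lambda$; see \cite{Lig}. On a random graph with root $\rho$ we start from $\xi_0=\{\rho\}$ and write
\[
\gamma(\lambda):=\P(\xi_t\ne\varnothing\text{ for all }t\ge0),
\]
where $\P$ averages over both the graph and the process. The main theorem of Linker, Mitsche, Schapira and Valesin \cite{LMSV} states that on $\G_\infty$, as $\lambda\to0$,
\begin{equation}\label{eq:LMSV}
\gamma(\lambda)\asymp
\begin{cases}
\lambda^{1/(2-2\alpha)},&\alpha\in(\frac12,\frac34],\\[2pt]
\lambda^{4\alpha-1}\log(1/\lambda)^{1-2\alpha},&\alpha\in(\frac34,1),
\end{cases}
\end{equation}
meaning that the ratio of the two sides stays between two positive constants.

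\subsection*{Our results}

The results involve the function
\begin{equation}\label{eq:Phi}
\Phi(s,\kappa):=\frac{\int_0^1y^{\kappa}e^{sy}\,\dd y}{\int_0^1y^{\kappa-1}e^{sy}\,\dd y}\quad(s\ge0,\ \kappa>0),\qquad\Phi(s,0):=0.
\end{equation}
For $B>0$, we let $b_*(B)$ be the unique positive solution $b$ of
\begin{equation}\label{eq:bstar}
b=\frac B2\int_0^\infty\Phi(s,bs)\,s^{-3/2}\,\dd s.
\end{equation}
Our first theorem replaces \eqref{eq:LMSV} by an asymptotic equality.

\begin{theorem}\label{thm:hyp}
Let $\alpha\in(\frac12,1)$ and $\nu>0$, and put
\[
\eta=2\alpha-1,\qquad m=\frac{8\alpha^2\nu}{\pi\eta^2},\qquad B=\Big(\frac{4\alpha\nu}{\pi\eta}\Big)^{\eta}.
\]
There is $c>0$ such that on $\G_\infty$, as $\lambda\to0$,
\[
\gamma(\lambda)=
\begin{cases}
\displaystyle(1+O(\lambda^c))\,m\Big(\frac{\pi\eta B}{\sin\pi\eta}\Big)^{\frac1{2-2\alpha}}\lambda^{\frac1{2-2\alpha}},&\alpha\in(\frac12,\frac34),\\[12pt]
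(1+O(\lambda^c))\,m\,b_*(B)\,\lambda^2,&\alpha=\frac34,\\[8pt]
\displaystyle\frac{mB\,\lambda^{4\alpha-1}}{\big((4\alpha-3)\log\frac1\lambda+(2\alpha-1)\log\log\frac1\lambda+O(1)\big)^{2\alpha-1}},&\alpha\in(\frac34,1).
\end{cases}
\]
\end{theorem}

We deduce it from a single formula, valid in all three regimes and for two families of rooted graphs $\G$. Each is built from a probability measure $\mu$ with mean $m\in(0,\infty)$, and each vertex $y$ carries a \emph{weight} $w_y$.

\begin{itemize}
\item[(S)] \emph{Spatial graphs with a product kernel.} Here $\mu$ lives on $(0,\infty)$, and we put $\hmu(\dd w):=w\mu(\dd w)/m$. The vertices are the points $y=(z_y,w_y)$ of a Poisson process on $\R^d\times(0,\infty)$ with intensity $\Lambda(\dd y)=\dd z\,\mu(\dd w)$, and a root $\rho=(0,w_\rho)$ with an independent weight of law $\mu$. Given the vertices, each pair $\{y,y'\}$ is joined independently with probability $p(y,y')$. We assume only that $p$ is measurable, symmetric, invariant under translations of $\R^d$, and that
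\begin{equation}\label{eq:kernel}
\int_{\R^d}p\big((0,w),(z,w')\big)\,\dd z=\frac{ww'}m\qquad\text{for all }w,w'>0.
\end{equation}
\item[(T)] \emph{The local limit of the configuration model.} Here $\mu$ lives on $\{0,1,2,\dots\}$, and we put $\hmu(k):=(k+1)\mu(k+1)/m$. The graph is the Galton--Watson tree in which the root has offspring law $\mu$ and all other vertices have offspring law $\hmu$. The weight of a vertex is its number of children.
\end{itemize}

After a change of variables, family (S) contains $\G_\infty$, continuum scale-free percolation with finite mean degree \cite{DW}, and the translation invariant Poisson versions of geometric inhomogeneous random graphs \cite{BKL} in which $p$ is an integrable function of $|z-z'|^d/(ww')$. In both families we assume that, for some $\eta\in(0,1)$,
\begin{equation}\label{eq:tail}
H(w):=\hmu((w,\infty))=w^{-\eta+o(1)}\qquad\text{as }w\to\infty.
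\end{equation}
This corresponds to a degree exponent $2+\eta$.

\begin{theorem}\label{thm:main}
Let $\G$ be of type {\rm(S)} or {\rm(T)}, and assume \eqref{eq:tail}. Let $\theta=\theta(\lambda)$ be the unique positive solution of
\begin{equation}\label{eq:fixed}
\theta=\lambda\int\Phi(\lambda^2w,\theta w)\,\hmu(\dd w).
\end{equation}
There are $c,\lambda_0>0$, depending only on $\mu$, such that
\[
(1-\lambda^c)\,m\,\theta(\lambda)\le\gamma(\lambda)\le(1+\lambda^c)\,m\,\theta(\lambda)\qquad\text{for all }\lambda\in(0,\lambda_0).
\]
\end{theorem}

Neither $d$ nor $p$ appears in the conclusion. For an asymptotic power law, only three numbers matter to first order.

\begin{corollary}\label{cor}
Let $\G$ be of type {\rm(S)} or {\rm(T)}, with $H(w)\sim Bw^{-\eta}$ for some $B>0$ and $\eta\in(0,1)$. As $\lambda\to0$,
\[
\frac{\gamma(\lambda)}m\sim
\begin{cases}
\displaystyle\Big(\frac{\pi\eta B}{\sin\pi\eta}\,\lambda\Big)^{\frac1{1-\eta}},&\eta<\frac12,\\[10pt]
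b_*(B)\,\lambda^2,&\eta=\frac12,\\[6pt]
\displaystyle\frac{B\,\lambda^{1+2\eta}}{\big((2\eta-1)\log\frac1\lambda\big)^{\eta}},&\eta>\frac12.
\end{cases}
\]
\end{corollary}

\subsection*{Overview of proofs}

An infected vertex of degree $w$ infects neighbors at rate $\lambda w$, and each of them sends the infection back with probability close to $\lambda$. Suppose that we run a clock only while the vertex is infected, and count the vertex together with the returns that are under way. For small $\lambda$ this count is close to an $M/M/\infty$ queue with arrival rate $s=\lambda^2w$. The total infected time is then a busy period of the queue, and $\Phi(s,\kappa)$ is the probability that a Poisson process of rate $\kappa$ has a point during this period. Equation \eqref{eq:fixed} is the resulting consistency condition for the rate $\theta$, per edge, of transmissions that lead to survival.

For the lower bound we explore the graph, but reveal a vertex only when the infection is transmitted to it. As long as the clock shows much less than $1/\lambda$, this uses up only a small fraction of the Poisson intensity at every point of space, however much the neighborhoods overlap. Until then the exploration contains an exact branching process. We show that when this process survives, one can very likely find infinitely many of its individuals within the allowed time.

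For the upper bound we do not count paths, as is done in \cite{LMSV}. We color a few transmissions green, and bound survival by the occurrence of a green transmission. The probability of this event satisfies a recursive inequality on every graph (Lemma~\ref{lem:rec}). Its error term, which accounts for all cycles and all complicated reinfections, is bounded in terms of the same probability. After averaging, the inequality closes and becomes a small perturbation of \eqref{eq:fixed}.

\subsection*{Discussion of results}

Replacing $\Phi(\lambda^2w,\theta w)$ in \eqref{eq:fixed} by $\Phi(0,\theta w)=\theta w/(1+\theta w)$ gives the mean-field equation of Pastor-Satorras and Vespignani \cite{PV}. Corollary~\ref{cor} proves that their prediction is asymptotically exact for degree exponents in $(2,\frac52)$. At exponent $\frac52$ it has the right order but the wrong constant, since we will see that $b_*(B)>(\pi B/2)^2$. In particular the constant in Theorem~\ref{thm:hyp} is not left-continuous at $\alpha=\frac34$, a feature that \eqref{eq:LMSV} does not detect.

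The authors of \cite{LMSV} asked whether the agreement between the hyperbolic graph and the configuration model follows from a more general theorem. Theorem~\ref{thm:main} is such a theorem. They also proved that on the finite hyperbolic graph with about $n$ vertices, all initially infected, the infected fraction at time $t_n$ tends to $\gamma(\lambda)$ in probability, provided that $t_n\to\infty$ and $t_n<e^{cn}$ for a suitable $c=c(\alpha,\lambda)>0$. Theorem~\ref{thm:hyp} therefore describes this metastable density as well.

\medskip
\textbf{Related work.} The analogue of \eqref{eq:LMSV} for the configuration model is due to Mountford, Valesin and Yao \cite{MVY}, and Can \cite{Can} treated preferential attachment graphs. After \cite{LMSV}, the order of $\gamma(\lambda)$ was found by Gracar and Grauer \cite{GG} for a class of spatial graphs with other kernels, and by Barnier, Hoscheit, Salvi and Vergu \cite{BHSV} for scale-free percolation. Fernley, Hirsch and Valesin \cite{FHV} obtained it up to logarithmic factors for a bipartite spatial model. All these estimates leave at least a constant factor undetermined. We know of no earlier proof of the leading constant for a power law graph with finite mean degree.

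The behavior of a star with about $\lambda^{-2}$ leaves was described by Pemantle \cite{Pem}, and precise estimates on the survival time on stars are in \cite{HD,Jo}. The Laplace transform of the busy period is classical \cite{Tak}. The green transmissions are a version of the ghost field of Aizenman and Barsky \cite{AB}. Recursions that split the process at the root were used on trees in \cite{BNNS}. Survival along a sequence of vertices of increasing weight, which is the last step of our lower bound, is used in \cite{MVY,LMSV}. Our proofs do not rely on the estimates in these papers.

\subsection*{Plan of the paper}

Section~\ref{sec:prelim} collects facts on the graphs, the process and the function $\Phi$. In Section~\ref{sec:fixed} we study equation \eqref{eq:fixed}, and derive Theorem~\ref{thm:hyp} and Corollary~\ref{cor} from Theorem~\ref{thm:main}. The two inequalities of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:outlook} lists some open questions.

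\section{Preliminaries}\label{sec:prelim}

From now on \eqref{eq:tail} is in force and $\lambda$ is small enough, depending on $\mu$. The positive constants $c$ and $C$ depend only on $\mu$ and may change at each occurrence.

\subsection{Graph models}

In model (S), condition \eqref{eq:kernel} says that for any point $v$ of weight $w$,
\begin{equation}\label{eq:push}
\text{the image of }p(v,y)\Lambda(\dd y)\text{ under }y\mapsto w_y\text{ is }w\,\hmu.
\end{equation}
In particular, given $w_\rho=w$, the degree of the root is Poisson with mean $w$, and $\G$ is almost surely locally finite. In both models, \eqref{eq:tail} gives, as $L\to\infty$,
\begin{equation}\label{eq:moments}
\int_{w\le L}w\,\hmu(\dd w)\le\int_0^LH(w)\,\dd w\le L^{1-\eta+o(1)},\qquad
\int_{w>L}w\,\mu(\dd w)\le L^{-\eta+o(1)}.
\end{equation}

Let us check that $\G_\infty$ is of type (S). Take $\eta,m,B$ as in Theorem~\ref{thm:hyp}, let $a=4\alpha\nu/(\pi\eta)$, and set $z=\nu x/\pi$ and $w=ae^{h/2}$. The intensity becomes $\dd z\,\mu(\dd w)$, with $\mu((w,\infty))=(a/w)^{2\alpha}$ for $w\ge a$. The mean of $\mu$ is $2\alpha a/\eta=m$. Since also $m=\pi a^2/(2\nu)$, the adjacency rule becomes $|z-z'|\le ww'/(2m)$, and \eqref{eq:kernel} holds. Finally,
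\begin{equation}\label{eq:pareto}
H(w)=Bw^{-\eta}\qquad\text{for all }w\ge a=B^{1/\eta}.
\end{equation}

\subsection{Contact process}

We use the graphical construction. Every vertex carries a Poisson process of \emph{recovery marks} of rate $1$, and every oriented edge a Poisson process of \emph{arrows} of rate $\lambda$, all independent. A vertex is infected at time $t$ if it can be reached from the initial vertex by a path that moves forward in time, crosses finitely many arrows and meets no recovery mark.

The following fact is also used in \cite[Section 6]{LMSV}.

\begin{lemma}\label{lem:inf}
Start the contact process from one vertex of a locally finite graph. Almost surely, if infinitely many vertices are ever infected, then $\xi_t\neq\varnothing$ for all $t$.
\end{lemma}

\begin{proof}
By local finiteness, on this event there is a first, a second, a third distinct vertex to be infected, and so on. We can construct the process so that the first infectious period of the $j$th of them has length $E_j$, where $(E_j)$ is a sequence of independent exponential variables of rate $1$. The extinction time is then at least $\sup_jE_j=\infty$.
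\end{proof}

\subsection{Busy periods}

Both bounds use the following model of a vertex that is reinfected by its neighbors. An \emph{$(s,r)$-switch} is on at time $0$. While on, it is turned off at rate $1$ and it emits signals at rate $s$. Each signal comes back after an independent exponential time of rate $r$, and then turns the switch on if it is off.

Let $T_s$ be the hitting time of $0$ for the $M/M/\infty$ queue started from $1$, that is, for the chain that jumps from $k$ to $k+1$ at rate $s$ and from $k$ to $k-1$ at rate $k$.

\begin{lemma}\label{lem:switch}
The total time that an $(s,1)$-switch spends on has the law of $T_s$. For $r\ge1$, the total time that an $(s,r)$-switch spends on stochastically dominates $T_{s/r}/r$.
\end{lemma}

\begin{proof}
Let $K$ be the number of signals under way, plus one if the switch is on. If the switch is off and $K\ge1$, the next event turns it on and leaves $K$ unchanged. While it is on, $K$ increases by one at rate $s$ and decreases by one at rate $1+(K-1)r$. The switch stays off forever exactly when $K=0$. Deleting the off periods gives the first claim. The second follows from $1+(K-1)r\le Kr$ and the monotone coupling of birth and death chains.
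\end{proof}

\begin{lemma}\label{lem:Phi}
We have $\Phi(s,\kappa)=1-\E[e^{-\kappa T_s}]$. In particular, $\Phi$ is nondecreasing in $s$, and increasing and strictly concave in $\kappa$. Moreover, for $\kappa>0$,
\begin{align}
&\Phi(s+t,\kappa)\le e^t\,\Phi(s,\kappa),&&s,t\ge0,\label{eq:P1}\\
&\frac\kappa{1+\kappa}\le\Phi(s,\kappa)\le e^s\frac\kappa{1+\kappa},&&s\ge0,\label{eq:P2}\\
&1-\frac6s-\frac{2se^{-s}}{\kappa\wedge1}\le\Phi(s,\kappa)\le\frac{\kappa e^s}s,&&s\ge1.\label{eq:P3}
\end{align}
\end{lemma}

\begin{proof}
Started from $0$, the queue at time $t$ is Poisson with mean $s(1-e^{-t})$, so it is empty with probability $f(t)=\exp\{-s(1-e^{-t})\}$. Started from $1$, it is empty with probability $(1-e^{-t})f(t)$. The strong Markov property at time $T_s$ gives
\[
\int_0^\infty e^{-\kappa t}(1-e^{-t})f(t)\,\dd t=\E[e^{-\kappa T_s}]\int_0^\infty e^{-\kappa t}f(t)\,\dd t,
\]
and the substitution $y=e^{-t}$ yields \eqref{eq:Phi}.

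Replacing $s$ by $s+t$ multiplies the numerator in \eqref{eq:Phi} by at most $e^t$ and increases the denominator. This proves \eqref{eq:P1}, and \eqref{eq:P2} follows because $\Phi(0,\kappa)=\kappa/(1+\kappa)$. The numerator is at most $e^s/s$ and the denominator at least $1/\kappa$, which gives the upper bound in \eqref{eq:P3}. For the lower bound we may assume $\kappa\le1$, by monotonicity. The denominator is then at least $(e^s-1)/s\ge e^s/(2s)$, and it exceeds the numerator by
\[
\int_0^1y^{\kappa-1}(1-y)e^{sy}\,\dd y\le\frac1\kappa+\sum_{n\ge1}\frac{s^n}{n!\,n(n+1)}\le\frac1\kappa+3\sum_{n\ge1}\frac{s^n}{(n+2)!}\le\frac1\kappa+\frac{3e^s}{s^2}.\qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{thm:hyp} and Corollary~\ref{cor}}\label{sec:fixed}

\subsection{The fixed point equation}

For $x\ge0$, let
\[
F(x):=\lambda\int\Phi(\lambda^2w,xw)\,\hmu(\dd w).
\]
This function is continuous, increasing, strictly concave and bounded by $\lambda$, and $F(0)=0$. Since $\hmu$ has infinite mean, \eqref{eq:P2} shows that $F(x)/x\to\infty$ as $x\to0$. Hence $F$ has a unique positive fixed point $\theta$, with $F(x)>x$ on $(0,\theta)$ and $F(x)<x$ on $(\theta,\infty)$.

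The weights that matter are close to
\[
W:=\min\{\lambda^{-1/(1-\eta)},\lambda^{-2}\}.
\]
The minimum is the first term if $\eta\le\frac12$ and the second if $\eta\ge\frac12$. In all cases $\lambda^{-1}\le W\le\lambda^{-2}$ and $W^{1-\eta}\le\lambda^{-1}$. By \eqref{eq:P2} and \eqref{eq:moments}, for each fixed $\delta\in(0,1)$, all small $\lambda$ and all $x\ge0$,
\begin{equation}\label{eq:low}
\lambda\int_{w\le W^{1-\delta}}\Phi(\lambda^2w,xw)\,\hmu(\dd w)\le e\lambda x\,W^{(1-\delta)(1-\eta)+o(1)}\le\lambda^{\delta/2}x.
\end{equation}
The next lemma locates $\theta$ roughly and shows that it is stable under perturbations of $F$.

\begin{lemma}\label{lem:stable}
As $\lambda\to0$, we have $\theta=\lambda^{1+o(1)}W^{-\eta}$, and in particular $\theta\ge\lambda^{1+2\eta+o(1)}$. Moreover there is $\Delta=\Delta(\lambda)=\lambda^{o(1)}$ such that
\[
F(x)-x\ge\Delta(\theta-x)\ \text{ for }x\in[\theta/2,\theta],\qquad x-F(x)\ge\Delta(x-\theta)\ \text{ for }x\ge\theta.
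\]
\end{lemma}

\begin{proof}
By \eqref{eq:low}, $\theta\le\lambda^{\delta/2}\theta+\lambda H(W^{1-\delta})$. As $\delta$ is arbitrary, $\theta\le\lambda^{1+o(1)}W^{-\eta}$.

By \eqref{eq:P2}, $\theta\ge\frac\lambda2H(1/\theta)$, so $\theta\ge\lambda^{1/(1-\eta)+o(1)}$. Therefore
\[
L:=\min\{6/\theta,\ \lambda^{-2}\log^2(1/\lambda)\}\le W^{1+o(1)}.
\]
For $w>L$ we have $\Phi(\lambda^2w,\theta w/2)\ge\frac34$, by \eqref{eq:P2} if $w>6/\theta$ and by \eqref{eq:P3} otherwise. So the difference $\Phi(\lambda^2w,\theta w/2)-\frac12\Phi(\lambda^2w,\theta w)$, which is always nonnegative by concavity, is at least $\frac14$ for $w>L$. Integrating,
\[
\frac\theta2\ge F(\theta/2)-\frac\theta2\ge\frac\lambda4H(L)\ge\lambda^{1+o(1)}W^{-\eta}.
\]
This proves the estimate on $\theta$, and shows that $\Delta:=(F(\theta/2)-\theta/2)/(\theta/2)$ is $\lambda^{o(1)}$. The two inequalities compare the concave function $F(x)-x$ with its secant through $\theta/2$ and $\theta$.
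\end{proof}

In the rest of this section we assume that $H(w)\sim Bw^{-\eta}$, and compute $\theta$. We track the errors in the hyperbolic case \eqref{eq:pareto}. Together with Theorem~\ref{thm:main}, the three computations below prove Corollary~\ref{cor} and Theorem~\ref{thm:hyp}.

If $\phi$ is continuous and $0<\phi(u)\le C(u\wedge1)$ for $u>0$, then as $L\to\infty$,
\begin{equation}\label{eq:scale}
\int\phi(w/L)\,\hmu(\dd w)\sim\eta BL^{-\eta}\int_0^\infty\phi(u)\,u^{-1-\eta}\,\dd u.
\end{equation}
Indeed, on each interval $[u_0,\infty)$ with $u_0>0$, the image of $L^\eta\hmu$ under $w\mapsto w/L$ converges weakly to $\eta Bu^{-1-\eta}\dd u$, and the weights below $u_0L$ contribute at most $Cu_0^{1-\eta}L^{-\eta}$. Under \eqref{eq:pareto}, the two sides of \eqref{eq:scale} differ only by the integral over $u<a/L$, which contributes $O(1/L)$.

\subsection{Regime $\eta<\frac12$}

Here $\theta=\lambda^{1/(1-\eta)+o(1)}$. Fix $\omega$ with $\frac1{1-\eta}<\omega<2$. For $w\le\lambda^{-\omega}$, the two bounds in \eqref{eq:P2} with $s=\lambda^2w$ agree up to a factor $1+O(\lambda^c)$. The other weights contribute at most $\lambda H(\lambda^{-\omega})\le\lambda^c\theta$. Hence, by \eqref{eq:scale} with $L=1/\theta$,
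\[
(1+O(\lambda^c))\,\theta=\lambda\int\frac{\theta w}{1+\theta w}\,\hmu(\dd w)\sim\lambda\eta B\theta^\eta\int_0^\infty\frac{u^{-\eta}}{1+u}\,\dd u=\frac{\pi\eta B}{\sin\pi\eta}\,\lambda\theta^\eta.
\]
Under \eqref{eq:pareto} the error in the middle step is $O(\lambda\theta)$. Solving for $\theta$ gives the first case of both statements.

\subsection{Regime $\eta=\frac12$}

Let $I(b)$ be the right-hand side of \eqref{eq:bstar}. It is finite by \eqref{eq:P2}, and strictly concave. By dominated convergence, $I(b)/b\to0$ as $b\to\infty$. Since $\Phi(s,\kappa)>\Phi(0,\kappa)$ for $s,\kappa>0$, we also have $I(b)>\frac{\pi B}2\sqrt b$. So $I$ has a unique positive fixed point $b_*$, and $b_*>(\pi B/2)^2$.

By \eqref{eq:scale} with $L=\lambda^{-2}$, we have $F(b\lambda^2)/\lambda^2\to I(b)$ for each $b>0$. Considering the sign of $F(x)-x$ at $x=b\lambda^2$, for $b$ on either side of $b_*$, we get $\theta/\lambda^2\to b_*$. Under \eqref{eq:pareto} we have moreover $I(\theta/\lambda^2)-\theta/\lambda^2=O(\lambda)$. By concavity $|I(b)-b|\ge c|b-b_*|$ near $b_*$, so $\theta/\lambda^2=b_*+O(\lambda)$.

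\subsection{Regime $\eta>\frac12$}

Let $S:=\log(\lambda^2/\theta)$ and $L:=S\lambda^{-2}$. By Lemma~\ref{lem:stable}, $S\sim(2\eta-1)\log(1/\lambda)$. In the variable $s=\lambda^2w$, the integrand in \eqref{eq:fixed} is $\Phi(s,se^{-S})$. For $s\le S/2$ it is at most $se^{-S/2}$ by \eqref{eq:P2}, so the integral over this range is at most $CSe^{-S/2}H(L)$. For $s>S/2$, \eqref{eq:P3} gives
\[
\big|\Phi(s,se^{-S})-\mathbf 1\{s>S\}\big|\le C/S+2e^{-|s-S|}.
\]
The $\hmu$-integral of the right-hand side over $\{s>S/2\}$ is $o(H(L))$, because the set $\{|s-S|\le\sqrt S\}$ has mass $o(H(L))$. Under \eqref{eq:pareto} it is $O(H(L)/S)$, because $s$ then has a density bounded by $CH(L)/S$ on this range. Thus
\[
\theta=(1+o(1))\,\lambda H(L)=(1+o(1))\,B\lambda^{1+2\eta}S^{-\eta},
\]
which is the last case of Corollary~\ref{cor}. Under \eqref{eq:pareto} the $o(1)$ is $O(1/S)$, so that $\theta=B\lambda^{1+2\eta}(S+O(1))^{-\eta}$. Taking logarithms gives $S=(2\eta-1)\log\frac1\lambda+\eta\log\log\frac1\lambda+O(1)$, and the last case of Theorem~\ref{thm:hyp} follows.

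\section{Survival probability: lower bound}\label{sec:lower}

In this section we prove the following.

\begin{proposition}\label{prop:lower}
In both models, $\gamma(\lambda)\ge(1-\lambda^c)\,m\theta$.
\end{proposition}

We fix the parameters
\[
\delta=\frac{1-\eta}4,\quad\eps=\lambda^{\eta\delta},\quad\lambda'=(1-\eps)\lambda,\quad L_0=W^{1-\delta},\quad L_k=2^{k-1}W^{1+\delta}\ \ (k\ge1).
\]
Note that $\lambda=o(\eps)$ and $H(L_0)\le\lambda^{\eta(1-\delta)+o(1)}=o(\eps)$. A vertex is \emph{heavy} if its weight exceeds $L_0$, and \emph{light} otherwise. We first study a branching process of heavy vertices, and then find it inside the contact process.

\subsection{A branching process}

Consider a population in which an individual of weight $w>L_0$ lives for a time $\zeta_w$, distributed as the total on time of an $(s_w,1+\lambda)$-switch, where
\begin{equation}\label{eq:sw}
s_w:=\lambda'w\,(1-H(L_0))\,\frac\lambda{1+\lambda}.
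\end{equation}
During its life it has children at rate $\lambda'wH(L_0)$, independently of the switch. All individuals, including the initial ones, have independent weights of law $\hmu(\,\cdot\mid w>L_0)$. Since $s_w/(1+\lambda)\ge(1-2\eps)\lambda^2w$, Lemmas~\ref{lem:switch} and~\ref{lem:Phi} give
\begin{equation}\label{eq:Psi}
\Psi(w,\kappa):=1-\E[e^{-\kappa\zeta_w}]\ge\Phi\Big((1-2\eps)\lambda^2w,\frac\kappa{1+\lambda}\Big).
\end{equation}
The descendants of one individual form a Galton--Watson tree. Let $\sigma$ be the probability that it is infinite, and put $\theta':=\lambda'H(L_0)\sigma$.

\begin{lemma}\label{lem:GW}
We have $\theta'\ge(1-\eps^{1/4})\theta$.
\end{lemma}

\begin{proof}
The equation for the survival probability of a Galton--Watson tree says that $\theta'$ is the largest fixed point of the bounded continuous function
\[
\tilde F(x):=\lambda'\int_{w>L_0}\Psi(w,xw)\,\hmu(\dd w).
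\]
It therefore suffices to show that $\tilde F(x)\ge x$ for $x=(1-\eps^{1/4})\theta$. Note that $x\ge\lambda^3$ by Lemma~\ref{lem:stable}. We claim that for all $w>L_0$,
\[
\Psi(w,xw)\ge(1-C\sqrt\eps)\,\Phi(\lambda^2w,xw).
\]
If $\lambda^2w\le\eps^{-1/2}$, this follows from \eqref{eq:Psi}, \eqref{eq:P1} and concavity in $\kappa$. Otherwise \eqref{eq:Psi} and \eqref{eq:P3} give $\Psi(w,xw)\ge\Phi(\frac12\eps^{-1/2},\lambda^3)\ge1-C\sqrt\eps$. Using \eqref{eq:low}, $\lambda^{\delta/2}\le\sqrt\eps$, $F(x)\le\theta$ and then Lemma~\ref{lem:stable}, we conclude that
\[
\tilde F(x)\ge F(x)-C\sqrt\eps\,\theta\ge x+(\Delta\eps^{1/4}-C\sqrt\eps)\,\theta\ge x.\qedhere
\]
\end{proof}

We now define a \emph{search} of the population, which follows one individual at a time from its birth onwards.
\begin{itemize}
\item \emph{Stage $0$.} Follow the individuals through their lives, in order of discovery, until one of weight above $L_1$ has been discovered. This may be an initial individual. The search fails if no individual is left to follow.
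\item \emph{Stage $k\ge1$.} Follow the individual of weight above $L_k$ found in stage $k-1$, until it has a child of weight above $L_{k+1}$. The search fails if it dies first.
\end{itemize}
The search \emph{succeeds} if it completes all stages. Its \emph{duration} is the total time spent following individuals.

\begin{lemma}\label{lem:search}
With $n\ge0$ initial individuals, the probability that the search succeeds with duration at most $\eps/(2\lambda)$ is at least
\[
(1-\lambda^c)\big(1-(1-\sigma)^n\big)-\exp\{-\lambda^{-c}\}.
\]
\end{lemma}

\begin{proof}
During stage $k\ge0$, children of weight above $L_{k+1}$ appear at rate at least $r_k:=\lambda'L_kH(L_{k+1})$. By \eqref{eq:tail},
\[
r_0=\lambda W^{\delta(3-\eta)+o(1)},\qquad r_k\ge2^{c(k-1)}\lambda W^{(1-\eta)(1+\delta/2)}\quad(k\ge1).
\]
As $W\ge1/\lambda$, it follows that $\sum_{k\ge0}1/r_k\le C\lambda^{2\delta-1}$. Given the earlier stages, the duration of stage $k$ is dominated by an exponential variable of rate $r_k$. With $t=\lambda^{1-\delta}$, the total duration $D$ thus satisfies $\E[e^{tD}]\le\prod_k(1-t/r_k)^{-1}\le2$. Hence
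\[
\P\big(D>\eps/(2\lambda)\big)\le2\exp\{-\tfrac12\lambda^{-\delta(1-\eta)}\}.
\]

An infinite population almost surely contains a weight above $L_1$. So stage $0$ is completed with probability at least $1-(1-\sigma)^n$. Given that stage $k\ge1$ is reached, it fails with probability at most $1-\Phi(\lambda^2L_k/2,r_k/2)$, by \eqref{eq:Psi}. If $\eta\le\frac12$, then $W^{1-\eta}=1/\lambda$, and \eqref{eq:P2} bounds this by $2/r_k\le C2^{-ck}\lambda^{\delta/2}$. If $\eta>\frac12$, then $\lambda^2L_k=2^{k-1}\lambda^{-2\delta}$ and $r_k/2\ge\lambda$, and \eqref{eq:P3} bounds it by $C2^{-k}\lambda^{2\delta}$. In both cases the sum over $k\ge1$ is at most $\lambda^c$.
\end{proof}

\subsection{Exploring the contact process}

We next carry out the search in the graphical construction. A vertex is \emph{fresh} until it is discovered; the initial vertex counts as discovered. Let $v$ be a discovered vertex that is known to be infected at a certain time. To \emph{follow} $v$, we declare it \emph{on} at that time and move forward with these rules.
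\begin{enumerate}
\item If $v$ is on and there is an arrow from $v$ to a fresh vertex $y$, then $y$ is discovered. It is either \emph{accepted} or discarded for good, according to a coin toss specified below.
\item An accepted heavy vertex becomes a child of $v$ in the population. It is infected at the time of the arrow, and may later be followed from that time on.
\item For an accepted light vertex $y$, we check whether an arrow from $y$ to $v$ comes before the next recovery mark at $y$. If so, we say that $v$ has emitted a signal, which comes back at the time of the first such arrow.
\item A recovery mark at $v$ turns it off, and a signal that comes back turns it on. The life of $v$ ends when it is off with no signal under way.
\end{enumerate}
Whenever $v$ is on, it is infected. We use a \emph{clock} that runs only while the followed vertex is on.

Following $v$ involves only the marks at $v$ and at its accepted light vertices, and arrows leaving these vertices. No vertex is discovered twice, so none of these Poisson processes has been examined before. An accepted light vertex yields a signal with probability $\lambda/(1+\lambda)$, and the delay is then exponential with rate $1+\lambda$. Comparing with \eqref{eq:sw}, we see that $v$ behaves in clock time exactly as an individual of the branching process, provided that
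\begin{equation}\label{eq:accept}
\text{given the past, vertices are accepted at rate $\lambda'w_v$, with weights of law $\hmu$.}
\end{equation}
In model (S) this can be arranged by the next lemma. There a discovery reveals the position and the weight of $y$, and nothing about its other edges.

\begin{lemma}\label{lem:fresh}
In model {\rm(S)}, as long as the total clock time is at most $\eps/\lambda$, the conditional intensity of the discoveries made by the followed vertex $v$ is at least $\lambda'p(v,y)\Lambda(\dd y)$ per unit of clock time.
\end{lemma}

\begin{proof}
Let $v_0,v_1,\dots$ be the successive followed vertices, and $t_i$ the clock time spent on $v_i$. We show by induction that, given all that is known when we start to follow $v_j$, the fresh vertices form a Poisson process with intensity $f_j(y)\Lambda(\dd y)$, where
\[
f_j(y)=\prod_{i<j}\big(1-p(v_i,y)+p(v_i,y)e^{-\lambda t_i}\big).
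\]
This holds for $j=0$; assume it for $j$. The edges between $v_j$ and the fresh vertices have not been examined. Since the state of $v_j$ is determined by the past, we may generate the arrows leaving $v_j$ from one family of Poisson processes, indexed by clock time, while $v_j$ is on, and from an independent family at all other times. Mark each fresh neighbor $y$ with the time $t$ of its first arrow in the first family. By the marking theorem, the pairs $(t,y)$ form a Poisson process with intensity
\begin{equation}\label{eq:intensity}
\lambda e^{-\lambda t}f_j(y)\,p(v_j,y)\,\dd t\,\Lambda(\dd y),
\end{equation}
independent of the fresh non-neighbors. We reveal it in increasing order of $t$, up to the stopping time $t_j$. By the strong Markov property, the points with $t>t_j$ and the non-neighbors together form a Poisson process with intensity $f_{j+1}\Lambda$. This completes the induction.

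Finally, $e^{-\lambda t}f_j(y)\ge\exp\{-\lambda(t_0+\dots+t_{j-1}+t)\}\ge1-\eps$ while the total clock time is at most $\eps/\lambda$. The lemma now follows from \eqref{eq:intensity}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower} for model {\rm(S)}]
In the notation of \eqref{eq:intensity}, accept a discovered vertex with probability $(1-\eps)/(e^{-\lambda t}f_j(y))$. By \eqref{eq:push}, condition \eqref{eq:accept} then holds until the clock reaches $\eps/\lambda$. If that happens, we abandon the graph and continue with independent randomness.

First follow the root until its first recovery mark, at time $\tau$, ignoring light vertices. Given $\tau$ and $w_\rho$, the number $n$ of accepted heavy vertices is Poisson with mean $\lambda'H(L_0)w_\rho\tau$, so that
\[
\E[1-(1-\sigma)^n\mid w_\rho]=\frac{\theta'w_\rho}{1+\theta'w_\rho}.
\]
Then run the search from these $n$ vertices. If it succeeds, and if both $\tau$ and its duration are at most $\eps/(2\lambda)$, then the graph is never abandoned and infinitely many vertices are infected. By Lemmas~\ref{lem:inf} and~\ref{lem:search},
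\[
\gamma(\lambda)\ge(1-\lambda^c)\int\frac{\theta'w}{1+\theta'w}\,\mu(\dd w)-\exp\{-\lambda^{-c}\}-e^{-\eps/(2\lambda)}.
\]
Restrict the integral to $w\le\lambda^{-1/2}$. Since $\theta'\le\lambda$, \eqref{eq:moments} shows that it is at least $(1-\lambda^c)m\theta'$. We conclude with Lemma~\ref{lem:GW} and $\theta\ge\lambda^3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower} for model {\rm(T)}]
Let $\bar\sigma$ be the survival probability of the contact process started from the root of a Galton--Watson tree with offspring law $\hmu$. If this root is heavy, run the search from it. A followed vertex of weight $w$ that has made $i$ discoveries makes the next one at rate $\lambda(w-i)$, and the new weight has law $\hmu$. So \eqref{eq:accept} can be achieved by thinning as long as $i\le\eps w$.

Within clock time $\eps/(2\lambda)$, the number of discoveries made by this vertex is dominated by a binomial variable with parameters $w$ and $\eps/2$. It exceeds $\eps w$ with probability at most $e^{-\eps w/6}$. The expected number of individuals followed in stage $0$ is at most $H(L_0)/H(L_1)\le\lambda^{-C}$, and each later stage follows one. As $\eps L_0\ge\lambda^{-1/2}$, the thinning breaks down before clock time $\eps/(2\lambda)$ with probability at most
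\[
\lambda^{-C}e^{-\eps L_0/6}+\sum_{k\ge1}e^{-\eps L_k/6}\le\exp\{-\lambda^{-c}\}.
\]
Lemma~\ref{lem:inf}, Lemma~\ref{lem:search} with $n=1$, and Lemma~\ref{lem:GW} now give
\[
\lambda\bar\sigma\ge\lambda H(L_0)\big((1-\lambda^c)\sigma-2\exp\{-\lambda^{-c}\}\big)\ge(1-\lambda^c)\theta.
\]

We return to $\G$. A given child of $\rho$ receives an arrow from $\rho$ before the first recovery mark at $\rho$ with probability $\lambda/(1+\lambda)$, and two given children do so with probability at most $2\lambda^2$. Their subtrees are independent. By the Bonferroni inequality, given $w_\rho=w\le\lambda^{-1/2}$, the process survives with probability at least
\[
\frac{w\lambda\bar\sigma}{1+\lambda}-(w\lambda\bar\sigma)^2\ge(1-2\sqrt\lambda)\,w\lambda\bar\sigma.
\]
It remains to integrate over $w\le\lambda^{-1/2}$ and use \eqref{eq:moments}.
\end{proof}

\section{Survival probability: upper bound}\label{sec:upper}

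The following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:upper}
In both models, $\gamma(\lambda)\le(1+\lambda^c)\,m\theta$.
\end{proposition}

\subsection{Green arrows and a recursive inequality}

Let $G=(V,E)$ be any locally finite graph, and let $g:V\to(0,1]$ satisfy $\inf g>0$. Independently color each arrow pointing to $y$ \emph{green} with probability $g(y)$. Start the contact process from a vertex $v$, and say that an arrow is \emph{used} if its tail is infected when it occurs. By local finiteness we can list the first, second, third used arrow, and so on. We stop the list at its first green arrow, which we include.

Let $Q_G(v)$ be the probability that the list contains a green arrow, and $N_G(v,y)$ the expected number of arrows in the list that point to $y$. The color of the $j$th arrow is drawn afresh, given its head and the past. Summing over $j$ gives
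\begin{equation}\label{eq:ghost}
Q_G(v)=\sum_{y\in V}g(y)\,N_G(v,y).
\end{equation}
Since $\inf g>0$, the list is almost surely finite. If it has no green arrow, then it contains all used arrows, and the process dies out. Thus
\begin{equation}\label{eq:surv}
\P(\xi_t\ne\varnothing\text{ for all }t)\le Q_G(v).
\end{equation}

\begin{lemma}\label{lem:rec}
Let $G'$ be obtained from $G$ by deleting $v$. For each neighbor $u$ of $v$, put
\[
\beta(u):=g(u)+Q_{G'}(u)+\lambda g(v)+\lambda^2+\lambda\sum_{y\sim v}N_{G'}(u,y).
\]
Then
\[
Q_G(v)\le\Phi\Big(\lambda^2\deg(v),\ \lambda\sum_{u\sim v}\beta(u)\Big).
\]
\end{lemma}

\begin{proof}
Give $v$ its recovery marks and its colored outgoing arrows. To each arrow from $v$ to a neighbor $u$, attach an \emph{excursion}: a contact process on $G'$, started from $u$ at the time of the arrow, with its own independent colored graphical construction. This construction also includes colored arrows from the neighbors of $v$ to $v$. They do not affect the excursion, and we call one of them a \emph{return} if its tail is infected in the excursion.

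\emph{Step 1: building the process from the excursions.} Each infected vertex other than $v$ carries a label, which is an excursion, and it obeys the recovery marks and outgoing arrows of that excursion until it recovers. A healthy vertex infected by $v$ takes as its label the excursion attached to the infecting arrow. A healthy vertex of $G'$ infected by another vertex of $G'$ inherits the label of that vertex. Every infected vertex thus recovers and sends colored arrows at the correct rates, so this constructs the contact process on $G$ up to its first used green arrow. By induction on the jumps, a vertex that carries a label is infected in the corresponding excursion.

\emph{Step 2: good and bad excursions.} The \emph{initial period} of an excursion from $u$ lasts until its first recovery mark at $u$. Call the excursion \emph{bad} if at least one of the following happens, and \emph{good} otherwise:
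\begin{enumerate}
\item[(a)] the arrow to which it is attached is green;
\item[(b)] it uses a green arrow of $G'$;
\item[(c)] there is a green arrow from $u$ to $v$ in the initial period;
\item[(d)] there are two or more arrows from $u$ to $v$ in the initial period;
\item[(e)] (b) does not happen, and some return is not an arrow from $u$ in the initial period.
\end{enumerate}
The first four events have probabilities at most $g(u)$, $Q_{G'}(u)$, $\lambda g(v)$ and $\lambda^2$. In case (e), some arrow in the list of the excursion points to a vertex $y\sim v$, and is followed by an arrow from $y$ to $v$ before the next recovery mark at $y$. For each arrow of the list that points to such a $y$, this has conditional probability at most $\lambda$. So (e) has probability at most $\lambda\sum_{y\sim v}N_{G'}(u,y)$, and the excursion is bad with probability at most $\beta(u)$.

A good excursion has at most one return, which leaves $u$ during the initial period. Hence the probability that an excursion is good and has a return with delay in a set $A$ is at most $\int_A\lambda e^{-r}\,\dd r$.

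\emph{Step 3: comparison with a switch.} Let $s=\lambda^2\deg(v)$ and $\kappa=\lambda\sum_{u\sim v}\beta(u)$. By the marking theorem, the starting times of the bad excursions form a Poisson process of rate at most $\kappa$. The pairs (starting time, delay) of the good excursions with a return form an independent Poisson process with intensity at most $s\,\dd t\,e^{-r}\dd r$. Add independent points to make its intensity exactly this.

Consider the switch that starts on, is turned off by the recovery marks at $v$, and is turned on at time $t+r$ for each point $(t,r)$ such that it was on at time $t$. It is an $(s,1)$-switch, independent of the bad excursions. By Lemmas~\ref{lem:switch} and~\ref{lem:Phi}, the probability that a bad excursion starts while the switch is on is at most $\Phi(s,\kappa)$.

Suppose that this does not happen. By induction on the jumps in Step 1, the vertex $v$ is infected only while the switch is on, and all arrows used by $v$ carry good excursions. Indeed, $v$ can then be reinfected only by the return of a good excursion that started while the switch was on, and such a return turns the switch on. By (a), (b) and (c), no green arrow is used.
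\end{proof}

\subsection{Averaging over the graph}

We apply this to $\G$, with $g(y)=g(w_y)$ a function of the weight. We require that $0<\inf g\le\sup g\le1$, that $g(w)$ is nondecreasing, and that $g(w)/w$ is nonincreasing. The last two properties imply
\begin{equation}\label{eq:gmin}
\min\{w,w'\}\le w'\,\frac{g(w)}{g(w')}\qquad\text{for all }w,w'>0.
\end{equation}
Let $\E_w$ denote expectation when the root has weight $w$. Define $q(w):=\E_w[Q_\G(\rho)]$ and
\begin{equation}\label{eq:Theta}
\Theta:=\lambda\int q\,\dd\hmu+R,\qquad R:=\lambda\int g\,\dd\hmu+\lambda^2\sup g+\lambda^3+\lambda^2\int\frac qg\,\dd\hmu.
\end{equation}
Note that $\lambda^3\le\Theta<\infty$.

\begin{lemma}\label{lem:avg}
For all $w$, and with constants that do not depend on $g$,
\[
q(w)\le(1+C\sqrt\lambda)\,\Phi(\lambda^2w,\Theta w)+\exp\{-\lambda^{-c}\}.
\]
\end{lemma}

\begin{proof}
Let $G'$ be $\G$ without its root. We first show that
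\begin{equation}\label{eq:two}
\E_w\sum_{u\sim\rho}Q_{G'}(u)=w\int q\,\dd\hmu,\qquad\E_w\sum_{u\sim\rho}\sum_{y\sim\rho}N_{G'}(u,y)\le w\int\frac qg\,\dd\hmu.
\end{equation}
In model (T) the equality is clear. Only $y=u$ contributes to the double sum, and $N_{G'}(u,u)\le Q_{G'}(u)/g(w_u)$ by \eqref{eq:ghost}, which gives the inequality.

In model (S) the equality follows from the Mecke formula \cite[Theorem 4.1]{LP}, translation invariance and \eqref{eq:push}. For the inequality, note that given $G'$, two vertices $u$ and $y$, equal or not, are both adjacent to $\rho$ with probability at most $\min\{p(\rho,u),p(\rho,y)\}$. Apply the Mecke formula to the sum over $u$, and translate $u$ to the origin. Then $u$ becomes the root of a copy of $\G$, and the integral over its position becomes an integral over the position $z$ of the former root. The expected double sum is therefore at most
\[
\int\mu(\dd w')\,\E_{w'}\Big[\sum_yN_\G(\rho,y)\int_{\R^d}\min\big\{p((z,w),\rho),\,p((z,w),y)\big\}\,\dd z\Big].
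\]
By \eqref{eq:kernel} and \eqref{eq:gmin}, the inner integral is at most
\[
\frac wm\min\{w',w_y\}\le\frac{ww'}m\,\frac{g(w_y)}{g(w')}.
\]
Summing over $y$ with \eqref{eq:ghost} proves \eqref{eq:two}.

In both models we also have $\E_w\sum_{u\sim\rho}g(w_u)=w\int g\,\dd\hmu$ and $\E_w[\deg(\rho)]=w$. Altogether, with $\beta$ as in Lemma~\ref{lem:rec} for $v=\rho$,
\begin{equation}\label{eq:meanbeta}
\E_w\Big[\lambda\sum_{u\sim\rho}\beta(u)\Big]\le\Theta w.
\end{equation}
Let $w\le\lambda^{-5/2}$. The degree of the root is either equal to $w$ or Poisson with mean $w$, so it exceeds $w+\lambda^{-3/2}$ with probability at most $\exp\{-\frac14\lambda^{-1/2}\}$. Outside this event, Lemma~\ref{lem:rec} and \eqref{eq:P1} give
\[
Q_\G(\rho)\le e^{\sqrt\lambda}\,\Phi\Big(\lambda^2w,\ \lambda\sum_{u\sim\rho}\beta(u)\Big).
\]
The claim then follows from Jensen's inequality and \eqref{eq:meanbeta}. If $w>\lambda^{-5/2}$, then \eqref{eq:P3} gives $\Phi(\lambda^2w,\Theta w)\ge\Phi(\lambda^{-1/2},\lambda^{1/2})\ge1-C\sqrt\lambda$, and the claim follows from $q\le1$.
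\end{proof}

\subsection{Closing the inequality}

We must now take $g$ small enough for the green arrows to be negligible, and large enough to control the last term of $R$.

\begin{lemma}\label{lem:R}
The function $g$ can be chosen so that $R\le\lambda^c(\theta+\Theta)$.
\end{lemma}

\begin{proof}
\emph{Case $\eta<\frac12$.} Take the constant function $g=\sqrt\theta$. By Lemma~\ref{lem:stable}, $\theta=\lambda^{1/(1-\eta)+o(1)}$, so $\lambda/\sqrt\theta\le\lambda^c$. Each of the first three terms of $R$ is at most $\lambda\sqrt\theta\le\lambda^c\theta$. As $\lambda\int q\,\dd\hmu\le\Theta$, the last one is at most $(\lambda/\sqrt\theta)\Theta\le\lambda^c\Theta$.

\emph{Case $\eta\ge\frac12$.} Now $\theta=\lambda^{1+2\eta+o(1)}$. Take
\[
g(w)=\lambda^{1+\eta}\psi(w),\qquad\psi(w):=\sqrt{(w\vee1)\wedge\lambda^{-2}}.
\]
This function meets our requirements, with $\sup g=\lambda^\eta$. Since $\eta\ge\frac12$,
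\[
\int\psi\,\dd\hmu=1+\int_1^{\lambda^{-2}}\frac{H(w)}{2\sqrt w}\,\dd w=\lambda^{o(1)}.
\]
So the first three terms of $R$ add up to at most $\lambda^{2+\eta+o(1)}=\lambda^{1-\eta+o(1)}\theta$. We split the last term at $w=\lambda^{-2}$. Above this value $g=\lambda^\eta$, and the contribution is at most $\lambda^{2-\eta}\int q\,\dd\hmu\le\lambda^{1-\eta}\Theta$. For $w\le\lambda^{-2}$, Lemma~\ref{lem:avg}, \eqref{eq:P2} and $\Theta\ge\lambda^3$ give $q(w)\le C\Theta\psi(w)^2$. These weights contribute at most $C\lambda^{1-\eta}\Theta\int\psi\,\dd\hmu=\lambda^{1-\eta+o(1)}\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take $g$ as in Lemma~\ref{lem:R}. We claim that $\Theta\le(1+\lambda^c)\theta$. We may assume $\Theta>\theta$, so that $F(\Theta)<\Theta$. Inserting Lemmas~\ref{lem:avg} and~\ref{lem:R} into \eqref{eq:Theta} gives
\[
\Theta\le(1+C\sqrt\lambda)F(\Theta)+\exp\{-\lambda^{-c}\}+2\lambda^c\Theta\le F(\Theta)+C\lambda^c\Theta.
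\]
By Lemma~\ref{lem:stable}, $\Delta(\Theta-\theta)\le C\lambda^c\Theta$ with $\Delta=\lambda^{o(1)}$, and the claim follows.

By \eqref{eq:surv}, $\gamma(\lambda)\le\int q\,\dd\mu$. We use Lemma~\ref{lem:avg} and \eqref{eq:P2} for $w\le\lambda^{-3/2}$, and $q\le1$ otherwise, to get
\[
\gamma(\lambda)\le(1+C\sqrt\lambda)\,m\Theta+\exp\{-\lambda^{-c}\}+\mu\big((\lambda^{-3/2},\infty)\big).
\]
By \eqref{eq:moments}, the last term is at most $\lambda^{3(1+\eta)/2+o(1)}$. Since $\theta\ge\lambda^{1+2\eta+o(1)}$, this is at most $\lambda^{(1-\eta)/2+o(1)}\theta$, and the proposition follows.
\end{proof}

\section{Discussion and outlook}\label{sec:outlook}

We have treated degree exponents in $(2,3)$, which for the hyperbolic graph is the whole range $\frac12<\alpha<1$. Both proofs use $\eta<1$: the lower bound needs a heavy vertex to have much heavier neighbors, and the upper bound has a relative error of order $\lambda^{1-\eta}$ in Lemma~\ref{lem:R}. For exponents above $3$ the infection must travel along long paths between vertices of high degree, and we expect the geometry to matter. On the tree (T) the order of $\gamma(\lambda)$ is known in that range \cite{MVY}, but our arguments do not give the constant.

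The product form \eqref{eq:kernel} is what makes \eqref{eq:fixed} a scalar equation. For the kernels of \cite{GG} and for the bipartite model of \cite{FHV}, a different equation is needed, and the exact asymptotics are left open. Finally, we have made no attempt to optimize the exponent $c$ in Theorem~\ref{thm:main}. It would be interesting to find the first order at which $\gamma(\lambda)$ depends on the connection function $p$.

\end{document}
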